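\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem*{mthem}{Main Theorem}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[them]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathcal{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{On the simultaneous coupling of all measures on the real line for concave costs close to the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the cost $|x-y|^q$ with $q\geq1$, quantile functions couple all the probability measures on the real line at once, and every pair is coupled optimally. For $q<1$ a simultaneous coupling has to lose a factor. Li and Anantharam bounded the best factor by $10.55/(1-q)$. They asked whether it is bounded uniformly in $q$, and whether it equals $2$. We prove that it converges to $2e$ as $q$ increases to $1$, so that the first answer is yes and the second is no. The lower bound comes from a linearization of the coupling and a count of excursions across scales. The upper bound is an explicit multiscale construction.
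\end{abstract}

Optimal transport couples two measures. In this paper all the probability measures on the line are coupled at the same time, and every pair has to be close to optimal. One definition suffices to state the question and our answer.

\begin{defi}
For $q>0$ and $\mu,\nu\in\p(\R)$, let $W_q(\mu,\nu)\in[0,\infty]$ be the infimum of $\E|X-Y|^q$ over all pairs with $X\sim\mu$ and $Y\sim\nu$. A \emph{simultaneous coupling} is a family $(X_\mu)_{\mu\in\p(\R)}$ of random variables on the Lebesgue space $[0,1]$ with $X_\mu\sim\mu$. It has \emph{ratio} $r$ if
\[\E|X_\mu-X_\nu|^q\leq r\,W_q(\mu,\nu)\qquad\text{for all }\mu,\nu\in\p(\R).\]
The \emph{optimal pairwise coupling ratio} $r(q)$ is the infimum of the possible ratios.
\end{defi}

This quantity was introduced by Li and Anantharam \cite{LA}. On finite spaces such couplings had appeared as rounding procedures for metric labeling \cite{KT,CKNZ} and as hash functions for the earth mover's distance \cite{Cha}. What is known depends on the exponent.

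\begin{itemize}
\item For $q\geq1$, the quantile functions evaluated at one uniform variable are optimal for every pair. Hence $r(q)=1$.
\item The formal value $q=0$ corresponds to the cost $\mathbf{1}_{x\neq y}$. For the measures on a countably infinite set the optimal ratio is $2$, see \cite{KT,AS,LA}.
\item For $q\in\,]0,1[$ it is proved in \cite{LA} that $r(q)\leq10.55/(1-q)$.
\item The first problem in the list of \cite[\S10]{LA} asks whether $r(q)$ has an upper bound independent of $q$, and whether $r(q)=2$ for all $q\in\,]0,1[$. The authors note that the divergence of their bound as $q\to1$ may not reflect the actual behaviour of $r$.
\end{itemize}

We determine this behaviour exactly. The ratio neither diverges nor approaches its value at $q=1$.

\begin{mthem}
The optimal pairwise coupling ratio satisfies
\[\lim_{q\to1^-}r(q)=2e=5.436\ldots\]
Moreover, for every $q\in\,]0,1[$ and every integer $Q\geq5$,
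\begin{equation}\label{eq:lower}
r(q)\geq\frac{2e}{Q^{2(1-q)}+10e\,Q^{-q}}.
\end{equation}
\end{mthem}

Both questions of Li and Anantharam are answered as a consequence.

\begin{cor}\label{cor:main}
One has $\sup_{q>0}r(q)<\infty$, and $r(q)>2.6$ for every $q\in[0.95,1[$.
\end{cor}

In Section \ref{sec:def} we define samplers and state the step of the construction that passes from one scale to the next. Section \ref{sec:lower} proves \eqref{eq:lower}. The change of scale is constructed in Section \ref{sec:step}. It is iterated in Section \ref{sec:final}, where the proofs of the Main Theorem and of Corollary \ref{cor:main} are completed. Section \ref{sec:remarks} contains comments and the questions that we leave open.

\section{Definition of samplers and of the change of scale}\label{sec:def}

From now on $q\in\,]0,1[$ and $\eps=1-q$. We constantly use that $|x-y|^q$ is a distance and that $t^q\leq t+1$ for $t\geq0$. The total variation of a signed measure $\gamma$ is written $|\gamma|$, and its total mass $\gamma(\R)$. The quantile function of a positive measure $\nu$ with finite support is
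\[G_\nu(w)=\min\{x:\ \nu(]-\infty,x])\geq w\},\qquad w\in\,]0,|\nu|].\]
A family of random variables that is indexed by a simplex and continuous in probability has a jointly measurable modification. We always choose one.

\begin{defi}
Let $S\subset\R$ be a finite arithmetic progression, whose points we call \emph{sites}. A \emph{sampler} on $S$ is a measurable map $(\mu,u,\omega)\mapsto X_\mu(u,\omega)\in S$, where $\mu\in\p(S)$, $u$ is uniform in $]0,1]$ and $\omega$ is an independent source of randomness, such that $X_\mu\sim\mu$.
\begin{itemize}
\item It has \emph{range at most $B$} if, for every $\mu$, almost surely $|X_\mu(u,\omega)-G_\mu(u)|\leq B$.
\item Its \emph{price} $\psi(x,y)$ is the least constant such that $\E|X_\mu-X_\nu|^q\leq s\,\psi(x,y)$ whenever $\nu-\mu=s(\delta_y-\delta_x)$ with $s>0$.
\end{itemize}
\end{defi}

Moving mass from $x$ to $z$ and then from $z$ to $y$ shows that $\psi$ satisfies the triangle inequality. For $\gamma$ of mass zero, let $\|\gamma\|_\psi$ be the least $\psi$-cost of transporting $\gamma^-$ to $\gamma^+$. By the Kantorovich--Rubinstein theorem this is a seminorm. Moving the mass along one route after another gives
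\begin{equation}\label{eq:lip}
\E|X_\mu-X_\nu|^q\leq\|\nu-\mu\|_\psi .
\end{equation}

The quantile sampler carries mass from $x$ to $y$ by slightly shifting everything in between. For a concave cost these many short jumps are expensive. The next theorem replaces them by longer jumps when $x$ and $y$ are far apart, and it bounds the extra price that nearby sites have to pay.

\begin{them}[Change of scale]\label{thm:step}
For every $\eta\in\,]0,1]$ there exists $B\geq1$, depending only on $\eta$, with the following property. Let $S$ have step at most $1$. Let $X^-$ be a sampler on $S$ of range at most $1$ whose price satisfies $\psi^-(x,y)\leq\kappa(|x-y|+1)$, where $0\leq\kappa\leq6$. Then there is a sampler $X$ on $S$, of range at most $B$, whose price satisfies
\begin{align}
\psi(x,y)&\leq\psi^-(x,y)+(1+\kappa+\eta)|x-y| &&\text{if }|x-y|\leq1,\label{eq:short}\\
\psi(x,y)&\leq(1+\eta)|x-y|+B &&\text{for all }x,y.\label{eq:long}
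\end{align}
\end{them}

\section{Lower bound for the ratio of a simultaneous coupling}\label{sec:lower}

\subsection{From couplings to flows}

A \emph{flow} is a finitely supported real function $g$ on the pairs of integers $a<b$. Its norm is $\|g\|=\sum_{a<b}(b-a)^q|g(a,b)|$. It has \emph{divergence} $\gamma$ if
\[\sum_{a<b}(f(b)-f(a))\,g(a,b)=\int f\,\d\gamma\qquad\text{for every }f:\Z\to\R.\]
We write $t_ig$ for $g$ translated by $i$. The next lemma averages the derivative of a Lipschitz map to obtain a linear one, a principle that goes back to Lindenstrauss \cite{Lin}.

\begin{lem}\label{lem:flow}
Let $r>r(q)$ and $d_*\geq1$. There is a flow $g$ of divergence $\delta_1-\delta_0$ such that $\|g+t_1g+\cdots+t_{d-1}g\|\leq r\,d^q$ for all integers $1\leq d\leq d_*$.
\end{lem}

\begin{proof}
Take a simultaneous coupling of ratio $r_0<r$, and let $S=\{0,\ldots,M\}$. Let $\Omega$ be the interior of the simplex $\p(S)$ and $|\Omega|$ its volume. The map $\iota(a)=(|a-b|^q)_{b\in S}\in\ell^\infty(S)$ satisfies $\|\iota(a)-\iota(b)\|=|a-b|^q$. Consider the random function $v(\mu)=\iota(X_\mu)$ on $\Omega$.

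For $\gamma=\delta_y-\delta_x$ and $h>0$ we have $\E\|v(\mu+h\gamma)-v(\mu)\|\leq r_0h|x-y|^q$. The variation of $v$ in the direction $\gamma$ is at most the lower limit of the integrated norms of its difference quotients. Fatou's lemma therefore gives
\begin{equation}\label{eq:bv}
\E\,|D_\gamma v|(\Omega)\leq r_0|x-y|^q\,|\Omega| .
\end{equation}
In particular the sets $\{\mu:X_\mu=a\}$ almost surely form a partition of $\Omega$ into sets of finite perimeter.

We use the structure theorem for such partitions \cite[\S4.4]{AFP}. There are essentially disjoint interfaces $\Sigma_{ab}$, $a<b$, with unit normals $n_{ab}$, such that for every scalar or vector valued function $f$ on $S$,
\[D_\gamma(f\circ X)=\sum_{a<b}(f(b)-f(a))\,\langle n_{ab},\gamma\rangle\,\mathcal{H}^{M-1}|_{\Sigma_{ab}}.\]
For $\gamma$ of mass zero on $S$, define the flow
\[\Phi\gamma(a,b)=\frac1{|\Omega|}\,\E\int_{\Sigma_{ab}}\langle n_{ab},\gamma\rangle\,\d\mathcal{H}^{M-1}.\]
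It depends linearly on $\gamma$. Its divergence is $\gamma$, because $\E f(X_\mu)=\int f\,\d\mu$. Taking $f=\iota$ and using \eqref{eq:bv} gives $\|\Phi(\delta_y-\delta_x)\|\leq r_0|x-y|^q$.

Now let $g=\frac1M\sum_{x=0}^{M-1}t_{-x}\Phi(\delta_{x+1}-\delta_x)$, which has divergence $\delta_1-\delta_0$. Group the terms of $g+\cdots+t_{d-1}g$ according to the translation applied to $\Phi$. There are $M+d-1$ groups. By linearity each of them is a translate of some $\frac1M\Phi(\delta_y-\delta_x)$ with $0<y-x\leq d$. The norm is thus at most $r_0d^q(1+d/M)$, and it remains to take $M$ large.
\end{proof}

\subsection{Excursions across scales and proof of \eqref{eq:lower}}

Fix $r>r(q)$ and integers $Q\geq5$ and $T\geq2$. Put $d_i=Q^i$ and $\lambda=Q^\eps$, and let $g$ be given by Lemma \ref{lem:flow} with $d_*=d_T$. Let $1_k$ be the indicator function of $\{0,\ldots,k-1\}$ and let $u_k=1_k/k$. We sort the flow by the length of its jumps, setting
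\[g_k(a)=g(a,a+k),\qquad J_k=g_k*1_k,\qquad c_k(i)=(k/d_i)^q\,\|g_k*1_{d_i}\|_1 .\]
Testing the divergence against indicator functions of half-lines gives $\sum_kJ_k=\delta_0$. The lemma gives
\begin{equation}\label{eq:sumc}
\sum_kc_k(i)\leq r\qquad(1\leq i\leq T).
\end{equation}

\paragraph{The share of each length at each scale}
Define
\[P_k(i)=\sum_{|y|\leq2d_i}(J_k*u_{d_1}*\cdots*u_{d_i})(y).\]
Since $d_1+\cdots+d_i\leq\frac54d_i$, we have $\sum_kP_k(i)=1$. Long jumps contribute little to this sum. Indeed $\|J_k*u_{d_i}\|_\infty\leq\|g_k*u_{d_i}\|_1$, so that $|P_k(i)|\leq5(d_i/k)^qc_k(i)$. With \eqref{eq:sumc} this yields
\begin{equation}\label{eq:share}
\sum_{k\leq Qd_i}P_k(i)\geq1-5rQ^{-q}.
\end{equation}

Now fix $k$, drop it from the notation, and put $a(i)=(d_i/k)^\eps$. We claim that
\begin{equation}\label{eq:tv}
a(j)\Big(|P(j)|+\sum_{i=j}^{T-1}|P(i+1)-P(i)|\Big)\leq c(j)\qquad(1\leq j\leq T).
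\end{equation}
For $i\geq j$ we can write $P(i)=\sum_y(J*u_{d_j})(y)\,\varphi_i(y)$. Here $\varphi_i(y)=\P(|y+Z_i|\leq2d_i)$, and the law of $Z_i$ is the convolution of the $u_{d_l}$ with $l\leq i$ and $l\neq j$. The function $\varphi_i$ equals $1$ for $|y|\leq\frac34d_i$ and vanishes for $|y|>\frac{13}4d_i$. As $Q\geq5$, it follows that $0\leq\varphi_j\leq\varphi_{j+1}\leq\cdots\leq1$. The bracket in \eqref{eq:tv} is therefore at most $\|J*u_{d_j}\|_1\leq k\|g_k*u_{d_j}\|_1=c(j)/a(j)$, which proves the claim.

\paragraph{The cost of an excursion}
Let
\[\mathcal{E}=c(1)+(1-\lambda^{-1})\sum_{j=2}^Tc(j)+c(T).\]
Note that $(1-\lambda^{-1})a(j)=a(j)-a(j-1)$ for $j\geq2$. With the conventions $a(0)=0$ and $P(T+1)=0$, summing \eqref{eq:tv} gives
\begin{equation}\label{eq:energy}
\mathcal{E}\geq\sum_{i=1}^T(a(i)-a(i-1))|P(i)|+\sum_{i=1}^Ta(i)|P(i+1)-P(i)|.
\end{equation}
We decompose $P$ level by level, pairing each upcrossing with the next downcrossing. This is a discrete form of Banach's formula for the variation \cite{Ban} and of the excursion decomposition in \cite{Jui}.

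For $h>0$, call \emph{excursion} a maximal interval of integers $[i_1,i_2]\subset[1,T]$ on which $P>h$. The right-hand side of \eqref{eq:energy} is at least the integral over $h>0$ of the same expression written for $\mathbf{1}_{P>h}$. To this expression each excursion contributes
\[(a(i_2)-a(i_1-1))+a(i_1-1)+a(i_2)=2a(i_2).\]
Let $p$ be the number of indices $i$ of the excursion with $k\leq Qd_i$, that is, with $a(i)\geq\lambda^{-1}$. If $p\geq1$ then $a(i_2)\geq\lambda^{p-2}$. Since $e^t\geq et$, we have $a(i_2)\geq e\lambda^{-2}p\log\lambda$ in all cases. Integrating over $h$ and restoring the index $k$,
\[\mathcal{E}_k\geq2e\lambda^{-2}\log\lambda\sum_{i\leq T:\ k\leq Qd_i}P_k(i)^+ .\]

We sum over $k$ and use \eqref{eq:sumc}, \eqref{eq:share} and $1-\lambda^{-1}\leq\log\lambda$. This gives
\[r\,(2+T\log\lambda)\geq2e\lambda^{-2}\,T\log\lambda\;(1-5rQ^{-q}).\]
Letting $T\to\infty$ we find $r(\lambda^2+10eQ^{-q})\geq2e$. As $r>r(q)$ was arbitrary, \eqref{eq:lower} follows. \qed

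\section{Construction of the change of scale}\label{sec:step}

In this section we prove Theorem \ref{thm:step}. The letter $C$ denotes absolute constants. We fix an integer $L\geq2$, to be chosen in terms of $\eta$, and put
\[N=L^3,\qquad\Lambda=L^{10},\qquad n=\lceil N\Lambda^2e^\Lambda\rceil .\]
The line is divided into half-open intervals of length $1$, called \emph{units}. These are grouped into \emph{cells} of $n$ units, and the cells into \emph{windows} of $N$ cells. The whole grid is translated by a uniform variable $\zeta\in[0,Nn[$.

The cells will be grouped into clusters, each with a heavy cell as its root (\S\ref{ss:clusters}). Inside a cluster, mass that only passes through will travel by a bounded number of jumps, while mass that arrives or leaves will be handled by $X^-$, from or to the root (\S\ref{ss:piles}). A short move across the boundary of two clusters then costs about $1+\kappa$ times the distance between their roots. The clusters are designed so that this distance averages to the length of the move.

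\subsection{Clusters and their roots}\label{ss:clusters}

\begin{lem}\label{lem:clusters}
There is a random procedure that associates with every finite sequence of integers $h_1,\ldots,h_p$, called \emph{classes}, a partition of $\{1,\ldots,p\}$ into intervals, called \emph{clusters}, and a \emph{root} in each cluster, with the following properties.
\begin{enumerate}
\item No index has a larger class than the root of its cluster.
\item Suppose that one class $h_i$ is changed from $h-1$ to $h$, the randomness being kept. Then the roots of class $>h$ are unchanged. An index $j\neq i$ of class $\geq h$ belongs to the cluster of such a root after the change if and only if it did before.
\item Let $D_i$ be the distance between the roots of $i$ and of $i+1$. Then $\P(D_i\neq0)\leq2/L$ and $\E D_i\leq1+1/L$.
\item The indices $1$ and $p$ are at mean distance at most $L^2+L$ from their roots.
\end{enumerate}
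\end{lem}

\begin{proof}
We first explain how to \emph{split} an interval of indices whose ends are at distance $l\geq0$, one of the ends being preferred. With probability $l/(l+L)$ we cut it at one of its $l$ gaps, chosen uniformly, and the two ends become the roots. Otherwise it becomes one cluster, rooted at the preferred end. A given gap is cut with probability at most $1/L$, and the corresponding $D_i$ has mean at most $1$. The preferred end is always a root. The other end is at mean distance $lL/(l+L)\leq L$ from its root.

Let $E_h$ be the smallest interval containing all the indices of class $\geq h$. We process the values of $h$ in decreasing order, using independent randomness attached to $h$ and to each of the two sides. After stage $h$, all the indices of $E_h$ have received their final root. The first non-empty $E_h$ is split, with its right end preferred. At a later stage we extend the partition from $E_{h+1}$ to $E_h$. We describe the left side, the right side being symmetric.

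Let $j_0$ be the left end of $E_{h+1}$. Let $j_1>\cdots>j_k$ be the indices of class $h$ to its left, if there are any, and put $s_l=j_0-j_l$. Draw $\xi$ with $\P(\xi\geq s)=L^2/(s+L^2)$ for $s\geq0$.
\begin{itemize}
\item If $\xi\geq s_k$, the whole interval $[j_k,j_0]$ joins the cluster of $j_0$.
\item If $s_{l-1}\leq\xi<s_l$, we split $[j_k,j_l]$ with $j_l$ preferred, and we cut at a uniform gap between $j_l$ and $j_{l-1}$. The indices between $j_l$ and this cut join the cluster of $j_l$. Those between the cut and $j_0$ join the cluster of $j_0$.
\end{itemize}

Property 1 is clear. In the situation of property 2, the stages before $h$ are unaffected. At stage $h$, an index $j<j_0$ of class $h$ joins an older cluster exactly when $j_0-j\leq\xi$, whatever the other indices of class $h$ are. This proves property 2.

Suppose by induction that $j_0$ is at mean distance at most $L^2+L$ from its root. The mean distance from $j_k$ to its root is then at most
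\[\P(\xi\geq s_k)(s_k+L^2+L)+\P(\xi<s_k)L=L^2+L .\]
This proves property 4.

Finally, consider a gap between $j_l$ and $j_{l-1}$. It is not cut if $\xi\geq s_l$. The probability that $s_{l-1}\leq\xi<s_l$ and that this gap is the chosen one equals
\[\frac{L^2}{(s_{l-1}+L^2)(s_l+L^2)}\leq\frac1{L^2}.\]
On this event the two roots are at mean distance at most $s_l+L^2+L$. The contribution to $\E D_i$ is thus at most $(1+1/L)\,\P(\xi\geq s_{l-1})$. If $\xi<s_{l-1}$, the gap lies in the interval that is split. This case contributes at most $1/L$ to the probability of a cut and at most $\P(\xi<s_{l-1})$ to $\E D_i$. Property 3 follows.
\end{proof}

\subsection{Sampling inside one cluster}\label{ss:piles}

A \emph{pile} consists of an interval $[a,a']$ of length at most $Nn$, a cell $\rho\subset[a,a']$ with a marked site $x_\rho$, and a number $\tau>0$. Its \emph{states} are the pairs $(F,\nu)$, where $F\in\R$ and $\nu$ is a positive measure on $S\cap[a,a']$ whose mass $m$ satisfies
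\[\tau\leq\nu(\rho)\leq m\leq Ne^\Lambda\tau .\]
The states form a convex set. We put $b=\tau/\Lambda$, so that
\begin{equation}\label{eq:sizes}
b/\nu(\rho)\leq1/\Lambda\qquad\text{and}\qquad m/b\leq n/\Lambda .
\end{equation}

\paragraph{Bulk and reserve}
Let $V$ be uniform in $[1/3,2/3]$, and let $\alpha$ be the mass of $\nu$ to the left of $\rho$. Define
\[z=\alpha+V\nu(\rho),\qquad A=b\lfloor z/b\rfloor-b,\qquad A'=b\lfloor(m-z)/b\rfloor-b .\]
The numbers $A$ and $A'$ are positive multiples of $b$. The interval $I=\,]A,m-A']$ has length at least $2b$. It is contained in $[z-2b,z+2b]$, on which $G_\nu$ takes its values in $\rho$. The density of $z$ is at most $3/\nu(\rho)$, so a given number belongs to $I$ with probability at most $12/\Lambda$.

For a unit $\upsilon$ with $\nu(\upsilon)>0$, let $f_\upsilon$ be the proportion of the interval $\{w:G_\nu(w)\in\upsilon\}$ that lies in $I$. The \emph{reserve} is the measure $\sigma$ equal to $f_\upsilon\nu$ on each unit $\upsilon$. The \emph{bulk} is $\beta=\nu-\sigma$. Its mass is $J=A+A'$.

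\paragraph{Slots and labels}
The points of $]F,F+m]$ are called \emph{slots}. Let $U'$ be uniform in $]0,1]$ and let $\omega^-$ be the randomness of $X^-$, with $V$, $U'$ and $\omega^-$ independent. We define a random function $Y$ on $\R$.
\begin{itemize}
\item If $\theta-F\in\,]kb,(k+1)b]\subset\,]0,A]$, the \emph{label} of $\theta$ is the point $w\in\,]kb,(k+1)b]$ congruent to $\theta$ modulo $b$. We set $Y(\theta)=X^-_{\beta/J}(w/J,\omega^-)$.
\item If $F+m-\theta\in[kb,(k+1)b[\,\subset[0,A'[$, the label is the point $w\in[kb,(k+1)b[$ congruent to $-\theta$ modulo $b$. We set $Y(\theta)=X^-_{\beta/J}(1-w/J,\omega^-)$.
\item If $\theta-F\in I$, we say that $\theta$ is a \emph{reserve slot}, and we set $Y(\theta)=X^-_{\sigma/|\sigma|}(U',\omega^-)$.
\item We set $Y(\theta)=a$ for $\theta\leq F$ and $Y(\theta)=a'$ for $\theta>F+m$.
\end{itemize}
In the first two cases the slots with a given $k$ form a \emph{block}. A block is mapped to its labels by a rotation. Hence $Y$, evaluated at a uniform slot, has law $\nu/m$.

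The \emph{rank} $\bar\theta$ of a slot is $w$, $m-w$ or $A+U'|\sigma|$ in the first, second and third case respectively. The mass that $\sigma$ (respectively $\beta$) gives to a unit is the length of the part of $I$ (respectively of $]0,m]\setminus I$) that $G_\nu$ sends to this unit. Since $X^-$ has range at most $1$, we get, for almost every slot and almost surely,
\begin{equation}\label{eq:rank}
|Y(\theta)-G_\nu(\bar\theta)|\leq2\qquad\text{and}\qquad|\bar\theta-(\theta-F)|\leq4b .
\end{equation}

The \emph{cost} between two such functions is $\E\int|Y-Y'|^q\,\d\theta$. It satisfies the triangle inequality.

\begin{lem}\label{lem:pile}
Let the state $(F,\nu)$ of a pile move during a time $s$ with constant velocity $(\dot F,\gamma)$. The cost between the initial and the final function $Y$ is at most $s$ times
\begin{multline}\label{eq:pile}
|\dot F|\,(x_\rho-a)+|\dot F+\gamma(\R)|\,(a'-x_\rho)\\
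+\|\gamma-\gamma(\R)\delta_{x_\rho}\|_{\psi^-}+Cn(|\dot F|+|\gamma|).
\end{multline}
If $\dot F=0$ and $\gamma=\delta_y-\delta_x$ with $|x-y|\leq1$, the cost is also at most $s$ times
\begin{equation}\label{eq:pile2}
\psi^-(x,y)+\begin{cases}0&\text{if $x$ and $y$ are in the same unit,}\\ C/\Lambda&\text{if they are in the same cell,}\\ Cn/\Lambda&\text{in all cases.}\end{cases}
\end{equation}
\end{lem}

\begin{proof}
For fixed $V$, the numbers $A$ and $A'$ jump at finitely many times. To compare two close times with no jump in between, we first update the labels and then the measures $\beta/J$ and $\sigma/|\sigma|$. This gives three contributions.

\emph{Labels.} When $F$ moves by a small amount $t$, a slot that stays in the same left block keeps its label. The other points affected on the left form progressions $\theta_0,\theta_0+b,\ldots,\theta_0+A$, where $\theta_0$ ranges over an interval of length $|t|$. At the points of such a progression, the old and the new values of $Y$ are the successive pairs of neighbours in a sequence
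\[a,\ y_1,\ \ldots,\ y_{A/b},\ y_* .\]
Here $y_k$ is the value attached to the label congruent to $\theta_0$ in the $k$-th block, and $y_*$ is the value of the reserve slots. The corresponding ranks increase, and the last one lies in $I$. By \eqref{eq:rank} and \eqref{eq:sizes}, the sum of the $q$-th powers of the increments of this sequence is at most
\[x_\rho+n-a+5(A/b+1)\leq x_\rho-a+Cn .\]
The right blocks move with $F+m$ and are treated in the same way. This gives the first two terms of \eqref{eq:pile}, up to the error term. In the situation of \eqref{eq:pile2} no label changes.

\emph{Measures.} Between jumps, $J$ is constant and $\dot\sigma$ has mass $\gamma(\R)$. By \eqref{eq:lip}, the cost per unit of time is at most
\begin{equation}\label{eq:content}
\|\gamma-\dot\sigma\|_{\psi^-}+\big\|\dot\sigma-\gamma(\R)\sigma/|\sigma|\big\|_{\psi^-}.
\end{equation}
On a unit $\upsilon$, the reserve is $\sigma(\upsilon)$ times the normalized restriction of $\nu$. The total variation of $\dot\sigma$ on $\upsilon$ is therefore at most
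\begin{equation}\label{eq:unit}
|\dot\sigma(\upsilon)|+2f_\upsilon\,|\gamma|_\upsilon ,
\end{equation}
where $|\gamma|_\upsilon$ is the total variation of $\gamma$ on $\upsilon$. At almost every time, $\dot\sigma(\upsilon)$ equals $0$ or $\gamma(\upsilon)$, except for the at most two units that correspond to the ends of $I$. For these two it is at most $2|\gamma|$ in absolute value. Hence $|\dot\sigma|\leq C|\gamma|$. Moreover $\sigma$ and $\dot\sigma$ are carried by $\rho$, where $\psi^-\leq Cn$. Thus \eqref{eq:content} is at most $\|\gamma-\gamma(\R)\delta_{x_\rho}\|_{\psi^-}+Cn|\gamma|$.

Consider now the situation of \eqref{eq:pile2}. If $x$ and $y$ are in the same unit $\upsilon$, then $\dot\sigma=f_\upsilon\gamma$, and \eqref{eq:content} equals $\psi^-(x,y)$. Otherwise they are in adjacent units, and $\dot\sigma$ is carried by these two units. For each of them $\E f_\upsilon\leq12/\Lambda$. Also $|\dot\sigma(\upsilon)|\leq1$, and $\dot\sigma(\upsilon)$ vanishes unless the mass of $\nu$ to the left of the common boundary of the two units belongs to $I$, an event of probability at most $12/\Lambda$. By \eqref{eq:unit}, $\E|\dot\sigma|\leq C/\Lambda$. Since $\psi^-\leq C$ on the two units, the mean of \eqref{eq:content} is at most $\psi^-(x,y)+C/\Lambda$.

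\emph{Jumps.} A jump occurs when $z$ or $m-z$ crosses a multiple of $b$. This does not happen if the masses of the cells are constant. At a jump, the slots that are reserve slots neither before nor after it keep their rank. The other slots have measure at most $4b$, and their ranks stay in $[z-2b,z+2b]$. By \eqref{eq:rank}, the jump costs at most
\[5m+4b\,\big(G_\nu(z+2b)-G_\nu(z-2b)\big).\]
The speed of $z$ is at most $|\gamma|$. The probability that it crosses a given multiple of $b$ during a time $\d t$ is thus at most $3|\gamma|\,\d t/\nu(\rho)$. At most $\nu(\rho)/b$ multiples are concerned, and the corresponding increments of $G_\nu$ add up to at most $4n$. The same holds for $m-z$. By \eqref{eq:sizes}, the mean cost of the jumps per unit of time is at most
\[\frac{6|\gamma|}{\nu(\rho)}\Big(\frac{5m\,\nu(\rho)}b+16bn\Big)\leq\frac{Cn|\gamma|}\Lambda .\]
Adding the three contributions proves both bounds.
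\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}

\paragraph{Definition of the sampler}
Assume first that $\mu$ charges every site. The cells that meet $S$ are consecutive and have positive mass, and we ignore the other cells. Let $H$ be uniform in $[0,1]$ and put $\tau_h=\exp(\Lambda(h+H))$. A cell has class $h$ if its mass belongs to $[\tau_h,\tau_{h+1}[$. We apply Lemma \ref{lem:clusters} to the cells of each window. The randomness of that lemma and $\zeta,H,V,U',\omega^-$ are independent, and they do not depend on $\mu$.

Each cluster becomes a pile. Its interval $[a,a']$ is the closure of the union of its cells, $\rho$ is its root, $x_\rho$ is the first site of $\rho$, and $\tau=\tau_h$, where $h$ is the class of $\rho$. Its state is given by $F=\mu(]-\infty,a[)$ and by the restriction $\nu$ of $\mu$ to the cluster. This is a state, by property 1.

The slots of the piles form a partition of $]0,1]$, the slot $u$ belonging to the cluster that contains $G_\mu(u)$. We let $X_\mu(u)$ be the value $Y(u)$ given by this pile. Then $X_\mu\sim\mu$, and the range is at most $Nn$. Up to an additive constant, $X_\mu$ is the sum of the functions $Y$ of all the piles. So, as long as the classes do not change, the cost for $X$ is at most the sum of the costs for the piles.

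We now follow $\mu_t=\mu+t(\delta_y-\delta_x)$ for $t\in[0,s]$, where $x<y$ and every $\mu_t$ charges every site. Write $d=y-x$. Almost surely the classes change at finitely many times, one cell at a time. None changes if $x$ and $y$ lie in the same cell.

\paragraph{Changes of class}
Suppose that a cell passes between the classes $h-1$ and $h$, so that its mass at that time is $\tau=\tau_h$. We compare the two versions of $X$ for the same measure $\mu_t$. They differ only on the slots of one window. Call a cell \emph{light} if its mass is at most $\tau$, and call a cluster \emph{heavy} if its root has class $>h$. By property 2, the heavy clusters of the two versions have the same roots and differ only by light cells. Every slot $u$ of the window is therefore of one of three kinds.
\begin{itemize}
\item The point $G_{\mu_t}(u)$ lies in a light cell. These slots have measure at most $N\tau$, and they cost at most $N^2n\tau$ in total.
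\item The slot belongs to heavy clusters with the same root in both versions. The two states of this pile differ by at most $N\tau$, both in $F$ and in total variation. Apply \eqref{eq:pile} to the segment that joins them, with the whole window as $[a,a']$. The cost is at most $CN^2n\tau$ for each of the at most $N$ heavy clusters.
\item The point $G_{\mu_t}(u)$ lies in a cell of class $h$ whose cluster is heavy in neither version. These slots have measure at most $Ne^\Lambda\tau\leq n\tau$. For the piles involved $4b\leq\tau$. By \eqref{eq:rank}, both values of $X$ are within $2$ of $[G_{\mu_t}(u-\tau),G_{\mu_t}(u+\tau)]$, the arguments being truncated to the slots of the window. The total cost is at most $5n\tau+2Nn\tau$.
\end{itemize}
A change of class at mass $\tau$ thus costs at most $CN^3n\tau$. Since $H$ is uniform, a cell of mass $\tau$ that varies at unit speed changes class at the mean rate $1/(\Lambda\tau)$. Consequently all the changes of class together cost at most $CN^3n/\Lambda=Cn/L$ per unit of time.

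Between the changes of class we apply Lemma \ref{lem:pile}. At each time $t$, conditionally on $\zeta$ and $H$, the clusters satisfy properties 3 and 4. It remains to bound the resulting mean cost per unit of time.

\paragraph{Short moves}
Let $d\leq1$. The sites $x$ and $y$ lie in different units with probability $d$, in different cells with probability $d/n$, and in different windows with probability $d/(Nn)$. If they are in the same cluster, only one pile moves and \eqref{eq:pile2} applies. These cases, together with the changes of class, contribute at most $\psi^-(x,y)+Cd/L$.

Otherwise $x$ and $y$ lie in two adjacent clusters, with marked sites $x_1<x_2$. The first pile has velocity $(0,-\delta_x)$ and the second has velocity $(-1,\delta_y)$. By \eqref{eq:pile}, their cost per unit of time is at most
\[(x_2-x_1)+\kappa\big(|x-x_1|+|y-x_2|\big)+Cn\leq(1+\kappa)\,nD+Cn,\]
where $D$ is the distance between the two roots, counted in cells. At a boundary between two cells of the same window, property 3 bounds the mean contribution by $(1+\kappa+C/L)n$. At a boundary between two windows, property 4 bounds it by $CL^2n$. Since $N=L^3$, the total mean cost per unit of time is at most
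\[\psi^-(x,y)+(1+\kappa+C/L)\,d .\]

\paragraph{Arbitrary moves}
The piles that contain $x$ or $y$ cost at most $CNn$ per unit of time, by \eqref{eq:pile}. A pile lying between them has velocity $(-1,0)$, and it costs at most its length plus $Cn$. These lengths add up to at most $d$. By property 3, the mean number of these piles is at most $(d/n+1)\,2/L+d/(Nn)+1$. Including the changes of class, the mean cost per unit of time is at most
\[(1+C/L)\,d+CNn .\]

\paragraph{Conclusion}
Choose $L$ so that $C/L\leq\eta$, and let $B=CNn$. We have proved \eqref{eq:short} and \eqref{eq:long} for the moves inside the open simplex. Hence $\mu\mapsto X_\mu$ is Lipschitz there for the distance $\E|X-X'|^q$, and it extends by continuity to $\p(S)$. The laws, the range and the two bounds pass to the limit. \qed

\section{End of the proof of the Main Theorem and of its corollary}\label{sec:final}

We first check that finite sets of sites are enough.

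\begin{lem}\label{lem:finite}
Suppose that for every $M$ there is a sampler on $\{1,\ldots,M\}$ whose price satisfies $\psi(x,y)\leq r|x-y|^q$. Then $r(q)\leq r$.
\end{lem}

\begin{proof}
By \eqref{eq:lip} and scaling, the measures on any finite interval of $k^{-1}\Z$ can be coupled with ratio $r$. Take a countable family in $\p(\R)$. Project its members on $[-k,k]$ and round them to $k^{-1}\Z$. This increases their mutual costs by at most $k^{-q}$. As $k\to\infty$ the resulting couplings are tight, and by lower semicontinuity a cluster point couples the family with ratio $r$. It can be realized on $[0,1]$.

The relation $W_q(\mu,\nu)<\infty$ is an equivalence relation, and there is no constraint between different classes. Each class is separable for the distance $W_q$. Indeed, if $X\sim\mu$ is a function of the first coordinate of $[0,1]^2$, the class of $\mu$ is the image of the separable space $L^q([0,1]^2)$ under the Lipschitz map $Z\mapsto\mathrm{law}(X+Z)$. In each class we couple a countable dense family on $[0,1]$, and we define the remaining variables as limits for the distance $\E|X-X'|^q$.
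\end{proof}

\begin{proof}[Proof of the Main Theorem]
Inequality \eqref{eq:lower} was proved in Section \ref{sec:lower}. With $Q=\lceil1/\eps\rceil$ it gives $\liminf_{q\to1^-}r(q)\geq2e$.

For the upper bound, fix $\eta\in\,]0,1]$ and let $B$ be given by Theorem \ref{thm:step}. Put $K=e^{1/\eps}$, and take $q$ close enough to $1$ for $K^q\geq B$. For $\Theta\in[0,1[$ and $j\geq-1$, define
\[\ell_j=K^{j+\Theta}\qquad\text{and}\qquad p_j=\ell_j^{-\eps}=e^{-j-\Theta}.\]
We construct samplers $X^{(j)}$ on $S=\{1,\ldots,M\}$, of range at most $B\ell_j$, whose prices satisfy, with $d=|x-y|$,
\begin{align}
\psi_j(x,y)&\leq(1+\eta)p_jd+B\ell_j^q &&\text{for all }d,\label{eq:it1}\\
\psi_j(x,y)&\leq\psi_{j-1}(x,y)+(1+\eta)(1+e)p_jd &&\text{if }j\geq0\text{ and }d\leq\ell_j.\label{eq:it2}
\end{align}
The sampler $X^{(-1)}$ is the quantile sampler. It has range $0$. Since $t^q\leq t$ for integers $t\geq0$, its price is at most $d\leq p_{-1}d$. Given $X^{(j-1)}$, divide the lengths by $\ell_j\geq1$ and the prices by $\ell_j^q$. The range becomes at most $B/K\leq1$, and the price at most $(1+\eta)e\,d+1$. Theorem \ref{thm:step} applies with $\kappa=(1+\eta)e$ and provides $X^{(j)}$.

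We stop as soon as $\ell_j>M$, and we call $\psi$ the last price. For $d\geq1$, let $j\geq-1$ be such that $\ell_j\leq d<\ell_{j+1}$, and write $d=K^t\ell_j$. We use \eqref{eq:it1} at level $j$ and \eqref{eq:it2} at all the higher levels. As $\sum_{i>j}p_i=p_j/(e-1)$ and $p_jd=e^td^q$, we obtain
\[\psi(x,y)\leq\Big((1+\eta)\,\frac{2e}{e-1}\,e^t+BK^{-qt}\Big)d^q .\]

Finally, choose $\Theta$ uniformly in $\{0,\frac1k,\ldots,\frac{k-1}k\}$. For every $d$, the variable $t$ is then uniform on a grid of mesh $1/k$ in $[0,1[$. Hence $\E e^t\leq e^{1/k}(e-1)$ and $\E K^{-qt}\leq\eps/q+1/k$. We apply Lemma \ref{lem:finite} and let $k\to\infty$, which gives
\[r(q)\leq2e(1+\eta)+B\eps/q .\]
Since $B$ depends only on $\eta$, it follows that $\limsup_{q\to1^-}r(q)\leq2e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By the Main Theorem there is $q_0<1$ such that $r(q)\leq6$ on $[q_0,1[$. On $]0,q_0]$ the bound of \cite{LA} gives $r(q)\leq10.55/(1-q_0)$, and $r(q)=1$ for $q\geq1$. For the second statement, take $Q=1000$ in \eqref{eq:lower}. When $q\geq0.95$ the denominator is less than $2.04$.
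\end{proof}

\section{Remarks on earlier work and remaining questions}\label{sec:remarks}

\begin{rem}[Origin of the constant]
The two halves of the proof follow the same accounting. Measure scales by $\eps\log\ell$. A jump length that remains in use during an interval of scales of length $t$ costs $2e^t$, and the minimum of $2e^t/t$ is $2e$, attained at $t=1$. The discontinuity at $q=1$ needs an unbounded range of scales. On a fixed set $\{1,\ldots,M\}$ the quantile sampler has ratio at most $M^{1-q}$, which tends to $1$.
\end{rem}

\begin{rem}[Earlier constructions]
Sampling successively at finer and finer scales is the method of \cite{KT,Cha,LA}. Quantile sampling inside randomly placed intervals is due to Chekuri, Khanna, Naor and Zosin \cite{CKNZ}, who used it for the truncated distance. A geometric sequence of scales with a random phase is also a standard device, see \cite{GK,FRT}.
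\end{rem}

\begin{rem}[Why the clusters depend on the measure]
Suppose that we used the intervals of a random grid of mesh $\ell$ as clusters, each rooted at its heaviest cell. Let $\mu$ have a density proportional to $e^{c|x|}$ on a large interval, with $c\ell\gg1$. A move of length $d$ near $0$ crosses the grid with probability $d/\ell$, but the two roots are then about $2\ell$ apart. This would double the term $1+\kappa$ in \eqref{eq:short}. Property 3 of Lemma \ref{lem:clusters} removes this loss. Property 2 is what keeps the dependence on $\mu$ cheap.
\end{rem}

\begin{rem}[Embedding in $L^1$]
As explained in \cite{LA}, a simultaneous coupling of ratio $r$ embeds the measures with a finite moment of order $q$, equipped with the distance $W_q$, into $L^1$ with distortion at most $r$. By Corollary \ref{cor:main}, this distortion is bounded uniformly in $q\in\,]0,1]$.
\end{rem}

\begin{rem}[Fixed exponents]
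We do not determine $r(q)$ for any fixed $q\in\,]0,1[$, nor do we know whether $\sup_qr(q)=2e$. The lower bound \eqref{eq:lower} approaches $2e$ at the rate $\eps\log(1/\eps)$. Our upper bound converges much more slowly, because $B$ is exponential in a power of $1/\eta$.
\end{rem}

\end{document}
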